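\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cov}{\textsc{Cover}}
\newcommand{\trh}{\textsc{Triangle Hitting}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{\bf tw}

\title{Stretch, slice and kick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $K_r$-\cov{} problem asks whether the $r$-cliques of a graph can all be met by $k$ vertices. Berthe, Bougeret, Gonçalves and Raymond gave a subexponential FPT algorithm for it in hereditary classes that have few small cliques and treewidth $O(\omega^\gamma n^\alpha)$, where $\omega$ is the clique number and $\alpha<1$.

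We give a short proof of their theorem, by divide and conquer along separators that contain few vertices of the solution. It needs no assumption on the number of cliques and yields a smaller exponent, independent of $r$. In particular $K_r$-\cov{} can be solved in time
\begin{itemize}
  \item $2^{O(k^{2/3}\log^4 k)}+n^{O(r)}$ in pseudo-disk graphs and map graphs; and
  \item $2^{O(\sqrt{k}\log^4 k)}+n^{O(r)}$ in $H$-minor-free graphs and in string graphs with no $K_{s,s}$ subgraph.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

An instance of $K_r$-\cov{} consists of a graph $G$ and an integer $k$, and it is positive when some set of at most $k$ vertices meets every $r$-clique of $G$. For $r=2$ this is \textsc{Vertex Cover} and for $r=3$ it is \trh{}. We are concerned with \emph{subexponential FPT} algorithms, those running in time $2^{o(k)}n^{O(1)}$. The Exponential Time Hypothesis (ETH) rules them out in general graphs, so the input has to be restricted.

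The classical tool for this purpose, bidimensionality~\cite{DFHT}, does not apply when $r\ge3$, because a large grid costs nothing to cover. Algorithms for \trh{} were nevertheless found in disk graphs~\cite{LPSXZ22,ACO} and in other geometric classes~\cite{BBGRradius,BBGRpseudo}. Berthe, Bougeret, Gonçalves and Raymond then treated every $r$ under two abstract conditions.

\begin{theorem}[{\cite[Theorem~5.1]{Kick}}]\label{th:source}
Let $r\ge1$, $\phi,\gamma\ge0$ and $\alpha\in(0,1)$. Let $\cG$ be a hereditary class whose $n$-vertex graphs of clique number less than $\omega$ have
\begin{enumerate}[\rm(P1)]
  \item $O(\omega^\phi n)$ cliques of order less than $r$; and
  \item treewidth $O(\omega^\gamma n^\alpha)$.
\end{enumerate}
Then $K_r$-\cov{} can be solved on $\cG$ in time
\[
2^{O(k^\eps\log k)}\cdot n^{O_r(1)},\qquad\text{where}\quad
\eps=\frac{\gamma+\alpha(\phi+2)}{\gamma+\alpha(\phi+1)+1}.
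\]
\end{theorem}

Their proof enlarges an approximate solution in $r-1$ rounds of ``virtual branching'' on sunflowers, a technique originating in~\cite{LPSXZ22}, until the rest of the graph can be discarded.\footnote{In the arXiv version of~\cite{Kick}, which our numbering follows, Lemma~4.10 charges every round with the number $\zeta$ of small cliques in the \emph{initial} approximate solution. The later rounds are run on an enlarged set, which may contain more cliques. For $r\ge3$ we do not see how to get the stated value of $\eps$ from that argument, although some $\eps<1$ still follows. Our proof is independent of it and confirms the theorem as stated.} Lokshtanov, Panolan, Saurabh, Xue and Zehavi~\cite{LPSXZ24} later obtained a subexponential algorithm for hitting any finite family of subgraphs, assuming only a separator bound akin to (P2). They use a more elaborate branching on sunflowers together with weak coloring numbers, and their theorem does not specify the exponent.

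\subsection*{Our contribution}
We give a short proof of Theorem~\ref{th:source}, in the following stronger form.

\begin{theorem}\label{th:main}
Let $r\ge1$, $c>0$, $\gamma\ge0$ and $\alpha\in(0,1)$. Let $\cG$ be a hereditary class such that $\tw(G)\le c\cdot\omega(G)^\gamma\,|V(G)|^\alpha$ for every nonempty $G\in\cG$. Then a deterministic algorithm solves $K_r$-\cov{} on $\cG$ in time
\[
2^{O(k^\beta\log^4k)}+n^{O(r)},\qquad\text{where}\quad\beta=\frac{\gamma+\alpha}{\gamma+1}.
\]
\end{theorem}

The hypothesis is just (P2). Moreover
\[
1-\eps=\frac{1-\alpha}{1+\gamma+\alpha(\phi+1)}<\frac{1-\alpha}{1+\gamma}=1-\beta,
\]
so $k^\beta\log^4k=o(k^\eps)$. Hence Theorem~\ref{th:main} implies Theorem~\ref{th:source} for all values of the parameters.

The proof has no virtual branching, no rounds indexed by the size of a clique and no counting of cliques, and the algorithm never computes a tree decomposition. We rely on two textbook facts only: the sunflower lemma, and the existence of balanced separators in graphs of small treewidth.

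\subsection*{Our techniques}
Two standard steps, also present in~\cite{LPSXZ24}, leave us with a graph on $k^{O(1)}$ vertices and without large cliques. Earlier proofs go on to reduce its treewidth. We do not, because a separator $Z$ need not be small to be useful. If it contains only $h$ vertices of the solution, we can guess them among $k^{O(h)}$ possibilities and recurse on both sides.

To find such a separator we \emph{stretch} the graph. As long as some ball contains most of the vertices, we increase the weight of the vertices that its shortest paths use a lot. If this lasted for many rounds, a random sample of these paths would form a subgraph with $O(k)$ vertices and large treewidth, which (P2) forbids. Once all balls are small, two large sets are far apart and we \emph{slice} the graph at each distance between them. One of the slices contains few vertices of the solution.

These ingredients have a history. Large separators that meet the solution in few vertices were used in unit disk graphs~\cite{FLPSZ}, in planar graphs~\cite{Ned}, and recently in $H$-minor-free graphs by Marx, Pilipczuk and Pilipczuk~\cite{MPP}. Dvořák~\cite{Dvo} studied separators of small cost in classes with strongly sublinear separators. The reweighting rule and the idea of sampling from the resulting shortest paths are taken from Bonnet, Korhonen, Le, Li and Masařík~\cite{BKLLM}, who use them to find either a small separator or a clique minor; see~\cite{LR,GM,KL} for earlier arguments of this kind, based on flows. Ball growing is classical~\cite{Awe,LR}. What we add is to run this scheme at the scale of $k$ instead of $n$, so that the treewidth hypothesis is only ever applied to subgraphs on $O(k)$ vertices.

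\subsection*{Organization of the paper}
Notation is fixed in Section~\ref{sec:prelim}. Section~\ref{sec:pre} contains the two standard steps and Section~\ref{sec:slice} constructs the separators. Theorem~\ref{th:main} is proved in Section~\ref{sec:kick}. Applications and questions follow in Sections~\ref{sec:apps} and~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Running times}
We write $n$ for the order of the graph at hand. The integer $r$ is fixed, and hidden constants may depend on $r$ and on the graph class. Logarithms are in base~2 and $[q]=\{1,\dots,q\}$.

\subsection*{Graphs}
We identify cliques and paths with their vertex sets. The clique number and the treewidth of $G$ are $\omega(G)$ and $\tw(G)$. A \emph{separation} of $G$ is a partition $(X,Z,Y)$ of $V(G)$, with possibly empty parts, such that no edge joins $X$ to $Y$. It is \emph{balanced} if $|X|,|Y|\le\frac{11}{12}n$.

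\begin{lemma}[{see \cite[Lemma~7.19]{Book}}]\label{lem:bag}
Let $H$ be a graph with $\tw(H)<t$ and with nonnegative masses on its vertices. There is a set $Z$ of at most $t$ vertices such that each component of $H-Z$ carries at most half of the total mass.
\end{lemma}

\subsection*{Hypergraphs and covers}
A \emph{clique family} of $G$ is a set $\cF$ of cliques of order at most $r$, where the empty clique is allowed. The main example is the family $\cK_r(G)$ of all $r$-cliques. A \emph{cover} of $\cF$ is a vertex set meeting all its members, and $\tau(\cF)$ is the least size of a cover ($\infty$ if $\emptyset\in\cF$). For $T\subseteq Z\subseteq V(G)$ let
\[
\cF_{Z,T}=\{F\setminus Z : F\in\cF,\ F\cap T=\emptyset\}.
\]
This clique family of $G-Z$ describes what is left to do after choosing exactly $T$ in $Z$:
\begin{equation}\label{eq:guess}
\text{a set $S$ with $S\cap Z=T$ covers $\cF$}\iff\text{$S\setminus Z$ covers $\cF_{Z,T}$.}
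\end{equation}

A \emph{sunflower} is a family of sets any two of which have the same intersection, its \emph{core}.

\begin{lemma}[{\cite{ER}, see \cite[Theorem~2.25]{Book}}]\label{lem:sunflower}
A family of more than $r!\,(s-1)^r$ sets of size $r$ contains a sunflower with $s$ members, which can be found in polynomial time.
\end{lemma}

\section{Removing vertices and large cliques}\label{sec:pre}

We begin with the usual sunflower kernel.

\begin{lemma}\label{lem:kernel}
Given an instance $(G,k)$ of $K_r$-\cov{} with $1\le k\le n$, one can compute in time $n^{O(r)}$ an equivalent instance $(G',k)$, where $G'$ is an induced subgraph of $G$ on $O(k^r)$ vertices.
\end{lemma}

\begin{proof}
Start from $\cF=\cK_r(G)$. While $|\cF|>r!\,(k+1)^r$, find a sunflower with $k+2$ members and delete one of them from $\cF$. A set of at most $k$ vertices that meets the other $k+1$ members has a vertex in two of them, hence in the core, so it also meets the deleted one. Thus the covers of size at most $k$ never change. Let $G'$ be induced by the union of the final family $\cF$. As $\cF\subseteq\cK_r(G')\subseteq\cK_r(G)$, the two instances are equivalent.
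\end{proof}

The next observation will let us guess the solution on all large cliques at once.

\begin{lemma}\label{lem:cliques}
Let $p\ge2r$ and let $U$ be a union of disjoint $p$-cliques of $G$. Every cover $S$ of $\cK_r(G)$ with $|S|\le k$ satisfies $|U\setminus S|\le2rk/p$.
\end{lemma}

\begin{proof}
In each of these cliques $S$ misses fewer than $r$ vertices, and so contains at least $p/2$ vertices. Hence there are at most $2k/p$ cliques.
\end{proof}

\section{Stretching and slicing}\label{sec:slice}

Call a graph \emph{$(k,t)$-thin} if all its subgraphs on at most $100k$ vertices have treewidth less than $t$. Throughout this section $k,t,\ell$ are positive integers and $G$ is a $(k,t)$-thin graph with vertex set $V$, where $n\ge2$ and $n,k<2^\ell$. We set
\[
q=40\,t\ell\qquad\text{and}\qquad R=k/q.
\]
Polynomial time means polynomial in $n,k,t$ and $\ell$.

A \emph{weighting} assigns a rational $w(v)\ge1$ to each vertex, and $w(X)=\sum_{v\in X}w(v)$. The distance $d(u,v)$ between distinct vertices is the least weight of a path joining them, ends included ($\infty$ if there is none), and $d(u,u)=0$. It is symmetric and satisfies the triangle inequality. Balls are closed and refer to this distance.

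\begin{lemma}[stretching]\label{lem:stretch}
One can compute in polynomial time a weighting $w$ such that $w(V)\le n+k$ and every ball of radius $R$ has at most $3n/4$ vertices.
\end{lemma}

\begin{proof}
Start with $w\equiv1$ and perform the following round for $j=1,\dots,q$.
\begin{enumerate}
  \item If no ball of radius $R$ has more than $3n/4$ vertices, return $w$. Otherwise let $B_j$ be such a ball and $u_j$ its center.
  \item For $x\in B_j$ let $P_{j,x}$ be a path of weight at most $R$ from $u_j$ to $x$. (It exists for $x=u_j$ too, as $B_j$ contains another vertex.) For $x\notin B_j$ let $P_{j,x}=\emptyset$.
  \item For each $v\in V$, multiply $w(v)$ by $1+\lambda_j(v)$, where $\lambda_j(v)=\frac1n|\{x\in V: v\in P_{j,x}\}|$.
\end{enumerate}
All weights are multiples of $n^{-q}$, and round $j$ increases $w(V)$ by
\[
\sum_{v\in V}\lambda_j(v)\,w(v)=\frac1n\sum_{x\in V}w(P_{j,x})\le R.
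\]
So $w(V)\le n+qR=n+k$ at all times, and the procedure takes polynomial time. It remains to show that it returns. Suppose instead that all $q$ rounds are completed. Then $R\ge1$, that is, $q\le k$.

\begin{claim}\label{cl:load}
Every vertex $v$ satisfies $\sum_{j=1}^q\lambda_j(v)\le\ell$.
\end{claim}

\begin{proof}
The weight of $v$ changes only when it is at most $R$, and then it at most doubles. So its final value $\prod_j(1+\lambda_j(v))$ is at most $2R\le k<2^\ell$. The claim follows since $1+\lambda\ge2^\lambda$ for $\lambda\in[0,1]$.
\end{proof}

A \emph{link} is a triple $(i,j,x)\in[q]\times[q]\times V$. Its vertices are those of $P_{i,x}\cup P_{j,x}$, and there are at most $2R$ of them. A \emph{cut} is a pair $(Z,I)$ with $Z\subseteq V$, $|Z|\le t$, $I\subseteq[q]$ and $q/3\le|I|\le2q/3$. The link \emph{bypasses} the cut if
\[
i\in I,\qquad j\notin I,\qquad x\in B_i\cap B_j\qquad\text{and}\qquad(P_{i,x}\cup P_{j,x})\cap Z=\emptyset.
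\]
In this case its vertices connect $u_i$ to $u_j$ outside $Z$.

\begin{claim}\label{cl:links}
There is a set of at most $40q$ links such that every cut is bypassed by one of them.
\end{claim}

\begin{proof}
Fix a cut and draw a link uniformly at random. Any two of the balls share at least $n/2$ vertices, so the first three conditions hold with probability at least $\frac29\cdot\frac12=\frac19$. A given vertex $v$ lies on $P_{i,x}$ with probability $\frac1q\sum_{m=1}^q\lambda_m(v)$, which is at most $\ell/q$ by Claim~\ref{cl:load}, and likewise for $P_{j,x}$. So the last condition fails with probability at most $2t\ell/q=\frac1{20}$. Hence the link bypasses the cut with probability at least $\frac19-\frac1{20}>\frac1{20}$.

Now draw $40q$ links independently. They all fail to bypass a given cut with probability at most $(19/20)^{40q}\le e^{-2q}<4^{-q}$. There are at most $(n+1)^t\,2^q\le2^{t\ell+q}\le4^q$ cuts, so the union bound concludes.
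\end{proof}

Let $H$ be the subgraph induced by $u_1,\dots,u_q$ and the vertices of these links. It has at most $q+80qR\le81k$ vertices, so $\tw(H)<t$. Let $Z$ be given by Lemma~\ref{lem:bag}, where the mass of $v$ is the number of indices $j$ with $u_j=v$. Partition $[q]$ into blocks: two indices share a block when their centers lie in the same component of $H-Z$, and an index with center in $Z$ is alone in its block. All blocks have size at most $q/2$. So some union $I$ of blocks has size between $q/3$ and $2q/3$: take one block of size at least $q/3$ if there is any, and otherwise add blocks until size $q/3$ is reached. A link bypassing $(Z,I)$ connects $u_i$ to $u_j$ in $H-Z$ for some $i\in I$ and $j\notin I$. Then $i$ and $j$ share a block, a contradiction.
\end{proof}

We now turn these weights into separators.

\begin{lemma}[slicing]\label{lem:slice}
One can compute in polynomial time a list of at most $k+1$ balanced separations of $G$ with the following property. For every $S\subseteq V$ with $|S|\le k$, some $(X,Z,Y)$ in the list satisfies $|S\cap Z|\le240\,t\ell^2$.
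\end{lemma}

\begin{proof}
Let $w$ be given by Lemma~\ref{lem:stretch} and let $\rho=R/\ell$. We first find two sets $A,B$ of size at least $n/12$ at distance more than $\rho$ from each other. Starting from $A=\emptyset$ and $B=V$, we maintain that $d(a,b)>\rho$ for all $a\in A$, $b\in B$, and that $|V\setminus B|\le2|A|$. While $|A|<n/12$, pick $v\in B$ and let $N_i=\{u\in B: d(u,v)\le i\rho\}$. As $|N_0|=1$ and $|N_\ell|<2^\ell$, some $i<\ell$ satisfies $|N_{i+1}|\le2|N_i|$. Add $N_i$ to $A$ and delete $N_{i+1}$ from $B$; this preserves both invariants. Before the last step $|V\setminus B|<n/6$, and that step deletes from $B$ part of a ball of radius $R$. So in the end $|B|\ge n-n/6-3n/4=n/12$.

Let $f(v)$ be the distance from $v$ to $A$. For each integer $\theta\in[0,\rho]$ put
\[
X_\theta=\{v: f(v)<\theta-w(v)\},\qquad Y_\theta=\{v: f(v)>\theta+w(v)\},
\]
and let $Z_\theta=\{v:|f(v)-\theta|\le w(v)\}$ consist of the other vertices. If $uv$ is an edge with $u\in X_\theta$, then $f(v)\le f(u)+w(u)+w(v)<\theta+w(v)$, so $v\notin Y_\theta$. Thus $(X_\theta,Z_\theta,Y_\theta)$ is a separation. It is balanced because $X_\theta$ avoids $B$ and $Y_\theta$ avoids $A$. These $\lfloor\rho\rfloor+1$ separations form the list.

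Let $|S|\le k$. All weights are at least $1$ and $w(V)\le n+k$, so $w(S)\le2k$. A vertex $v$ belongs to $Z_\theta$ for at most $2w(v)+1\le3w(v)$ values of $\theta$, so $\sum_\theta|S\cap Z_\theta|\le6k$. This sum has more than $\rho$ terms, hence one of them is at most $6k/\rho=6q\ell=240\,t\ell^2$.
\end{proof}

\section{Kicking the cliques}\label{sec:kick}

With these separations, thin graphs are handled by divide and conquer.

\begin{lemma}\label{lem:dc}
Given positive integers $k,t,\ell$, a $(k,t)$-thin graph $G$ with $n,k<2^\ell$ and a clique family $\cF$ of $G$, one can compute $\min(\tau(\cF),k+1)$ in time $2^{O(t\ell^4)}$.
\end{lemma}

\begin{proof}
The case $n\le1$ is trivial. Otherwise consider each separation $(X,Z,Y)$ provided by Lemma~\ref{lem:slice} and each $T\subseteq Z$ with $|T|\le240\,t\ell^2$. A member of $\cF_{Z,T}$ is a clique of $G-Z$, so it lies in $X$ or in $Y$. Hence $\tau(\cF_{Z,T})$ is the sum of the values of $\tau$ on the two corresponding subfamilies. Two recursive calls, on $G[X]$ and $G[Y]$ with the same $k,t,\ell$, therefore give
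\[
\min\bigl(|T|+\tau(\cF_{Z,T}),\ k+1\bigr).
\]
We return the least number obtained. By~\eqref{eq:guess}, none of them is smaller than $\min(\tau(\cF),k+1)$. If $\cF$ has a minimum cover $S$ of size at most $k$, then by Lemma~\ref{lem:slice} we try $T=S\cap Z$ for some separation, and obtain $|S|$. So the output is correct.

Each call spawns at most $2(k+1)(n+1)^{240t\ell^2}=2^{O(t\ell^3)}$ others, with polynomial work for each. As the separations are balanced, the recursion has depth $O(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $2r\le k\le n$, as the other cases are solved by brute force in time $n^{O(r)}$. Apply Lemma~\ref{lem:kernel}, and call the resulting graph $G$ again. It belongs to $\cG$, and we can choose $\ell=O(\log k)$ with $n,k<2^\ell$. Let
\[
p=\max\bigl(2r,\lceil k^{1-\beta}\rceil\bigr)\qquad\text{and}\qquad t=\lfloor c\,p^\gamma(100k)^\alpha\rfloor+1.
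\]
Then $p\le k$ and $k/p\le k^\beta$. Also $t=O(k^\beta)$, since $\gamma(1-\beta)+\alpha=\beta$. By the hypothesis on $\cG$, every induced subgraph of $G$ with clique number at most $p$ is $(k,t)$-thin.

We compute the union $U$ of a maximal family of disjoint $p$-cliques. A $p$-clique is itself $(k,t)$-thin and has treewidth $p-1$, so none exists if $p>t$. If $p\le t$ we go through the at most $2^{t\ell}$ sets of $p$ vertices. By maximality $G-U$ has no $p$-clique, so it is $(k,t)$-thin.

For each $T\subseteq U$ with $|U\setminus T|\le2rk/p$, we apply Lemma~\ref{lem:dc} to $G-U$ and $\cK_r(G)_{U,T}$. We accept if $|T|+\tau(\cK_r(G)_{U,T})\le k$ for one of these sets. This is correct by Lemma~\ref{lem:cliques} and~\eqref{eq:guess}. There are at most $(n+1)^{2rk/p}=2^{O(k^\beta\log k)}$ sets $T$, and each takes time $2^{O(t\ell^4)}=2^{O(k^\beta\log^4k)}$.
\end{proof}

\section{Applications}\label{sec:apps}

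We revisit the classes considered in~\cite{Kick}. They are all hereditary, so only their treewidth has to be checked. The following bounds are known; see also~\cite[Section~6]{Kick}.

\begin{theorem}\label{th:tw}
An $n$-vertex graph with clique number $\omega$ has treewidth
\begin{enumerate}
  \item $O(\sqrt{\omega n})$ if it is a pseudo-disk graph~\cite{BBGRpseudo} or a map graph~\cite{CGP,Lee,DN};
  \item $O_s(\sqrt n)$ if it is a string graph with no $K_{s,s}$ subgraph~\cite{Lee,DN};\footnote{The original proof of the separator theorem in~\cite{Lee} had a flaw, since repaired by Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak; see the account in~\cite{LPSXZ26}.} and
  \item $O_H(\sqrt n)$ if it is $H$-minor-free~\cite{AST}.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} with $\alpha=1/2$ and $\gamma\in\{1/2,0\}$ gives the next two statements.

\begin{corollary}\label{cor:disk}
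In pseudo-disk graphs and in map graphs, $K_r$-\cov{} can be solved in time $2^{O(k^{2/3}\log^4k)}+n^{O(r)}$.
\end{corollary}

\begin{corollary}\label{cor:sparse}
In string graphs with no $K_{s,s}$ subgraph and in $H$-minor-free graphs, $K_r$-\cov{} can be solved in time $2^{O(\sqrt k\log^4k)}+n^{O(r)}$.
\end{corollary}

The exponents of $k$ stated in~\cite{Kick} are $(r+1)/(r+2)$ and $2/3$, respectively. For $H$-minor-free graphs, a randomized algorithm with a comparable running time can also be derived from the tree decompositions of~\cite{MPP}.

\section{Open problems}\label{sec:open}

The authors of~\cite{Kick} ask for the infimum of the possible exponents of $k$ in these classes. Under ETH, \trh{} has no $2^{o(\sqrt n)}$-time algorithm in string graphs of maximum degree~6~\cite{BBGRradius}. Corollary~\ref{cor:sparse} thus shows that, under ETH, the infimum is $1/2$ for \trh{} in string graphs with no $K_{s,s}$ subgraph, for every $s\ge7$. Can the logarithmic factors be removed? And can the exponent $2/3$ of Corollary~\ref{cor:disk} be lowered to $1/2$?

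Lemma~\ref{lem:dc} uses that a clique cannot meet both sides of a separation, which fails for other subgraphs. We do not know whether the approach can give an equally short proof of the more general theorem of~\cite{LPSXZ24}.

\end{document}
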